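\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\ML}{\mathcal{M}_{\mathcal C}^{L}}
\newcommand{\LX}{\mathcal{L}_{\mathcal C}^{X}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An Elementary Count of the Critical Points in 3D Reconstruction from Point and Line Incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rydell, Shehu and Torres found the number of complex critical points for the triangulation, from $m$ generic views, of a point on a known line and of a line through a known point. Their proof goes through Euler characteristics, Chern classes and Milnor fibers. We prove both formulas by differentiating the reprojection error and clearing denominators. The first number is the degree of a polynomial in one variable. The second comes from B\'ezout's theorem in the plane and two local intersection multiplicities, equal to $9$ and $5$.
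\end{abstract}

\section*{Introduction}

Triangulation is the step of 3D reconstruction in which a point or a line is recovered from its images under known cameras. Since the images are noisy, one looks for the object whose projections are closest to the measurements. The number of complex critical points of this least squares problem is its \textit{Euclidean distance degree} (EDD) \cite{DHOST}. It is the number of candidates that an exact solver has to compare.

We consider the two problems in which an incidence is known in advance. Let $\mathcal C=(C_1,\ldots,C_m)$ be pinhole cameras $\PP^3\dashrightarrow\PP^2$. The images of the points on a fixed line $L$ trace out a curve $\ML\subseteq(\PP^2)^m$, and the images of the lines through a fixed point $X$ trace out a surface $\LX\subseteq(\PP^2)^m$. These are the \textit{anchored multiview varieties} of Rydell, Shehu and Torres \cite{RST}. Our contribution is a short proof of their main result.

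\begin{theorem*}[{\cite[Theorem 1.7]{RST}}]
The following hold for $m$ generic cameras.
\begin{enumerate}
\item $\EDD(\ML)=3m-2$.
\item $\EDD(\LX)=\frac92m^2-\frac{19}2m+3$, provided that $m\ge3$.
\end{enumerate}
\end{theorem*}

In both cases the reprojection error is, up to a constant, a function
\[
f=\sum_{i=1}^m\Big(\frac{a_i}{b_i}-u_i\Big)^2
\]
on $\PP^1$ or $\PP^2$, where $a_i,b_i$ are linear forms. On $\PP^1$ the numerator of $f'$ has degree $3m-2$. On $\PP^2$ the numerators of the two partial derivatives in an affine chart define curves of degree $3m-1$. We subtract those intersections that are not critical points:
\[
\underbrace{(3m-1)^2}_{\text{B\'ezout}}
\;-\underbrace{(3m-2)}_{\text{at infinity}}
-\underbrace{9\tbinom m2}_{b_i=b_j=0}
-\underbrace{5m}_{a_i=b_i=0}
=\;\tfrac92m^2-\tfrac{19}2m+3 .
\]
The proof consists of justifying this line. It uses no result of \cite{RST}, and it does not require knowing that the varieties are smooth.

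\subsection*{Related work}

\paragraph{Topology.} Maxim, Rodriguez and Wang \cite{MRW} expressed the EDD as an Euler characteristic by means of non-proper Morse theory, and used this to find the EDD of the point multiview variety. The proof in \cite{RST} follows their method. For $\LX$ it identifies the surface with a blow-up and computes four Euler characteristics, the last of which needs Chern classes, a Whitney stratification and Milnor fibers. Finkel and Rodriguez \cite{FR} extended the first formula to rational curves, and Hrub\'y and Shehu \cite{HS} treated points on a plane. Both papers settle conjectures of Duff and Rydell \cite{DR}, and both rest on the theorem of \cite{MRW}. We know of no earlier proof of the second formula that avoids that theorem.

\paragraph{Direct Computation.} Reducing triangulation to one polynomial in one variable goes back to Hartley and Sturm \cite{HaSt} for two views. Bartoli and Laprest\'e \cite{BL} did this for a point on a known line and any number of views. Our proof of the first formula is a computation of the same kind, with a check that all roots are simple and admissible, and we claim no novelty for it. The idea of passing to projections $\PP^1\to\PP^1$ and $\PP^2\dashrightarrow\PP^1$ is taken from \cite{RST}. Our treatment of generic data is the standard argument with the ED correspondence of \cite{DHOST}.

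\paragraph{Plane Curves.} Applying B\'ezout's theorem and discarding extraneous solutions is a classical strategy; see \cite{CMR} for an instance in maximum likelihood estimation. The correction at infinity (Lemma~\ref{le:darboux}) is Darboux's count of the singular points of a plane differential equation \cite{Darboux,Jouanolou}, which we reprove. What we add is the observation that for $\LX$ the extraneous solutions are isolated and of only two further types, whose multiplicities can be read off from $f$.

\bigskip

Section~\ref{s:AMV} gives the definitions and states the results, and Section~\ref{s:concl} lists some questions. All proofs are in the Appendix, where the count itself is Appendix~\ref{s:count}.

\section{Anchored Multiview Varieties}\label{s:AMV}

We work over $\CC$ and write $\langle v,w\rangle=\sum v_kw_k$. \textit{Generic} means outside a proper Zariski closed subset. A \textit{camera} is a $3\times4$ matrix $C$ of rank $3$, and its kernel is its \textit{center}. It sends a point $Y\in\PP^3$ to $CY$, and the line spanned by $Y$ and $Y'$ to the cross product $CY\times CY'\in\PP^2$. Throughout, $\mathcal C=(C_1,\ldots,C_m)$ consists of $m\ge2$ cameras.

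\begin{definition}[\cite{RST}]
Fix a line $L$ and a point $X$ in $\PP^3$, both disjoint from the centers.
\begin{enumerate}
\item $\ML$ is the Zariski closure of the image of
\[L\to(\PP^2)^m,\qquad Y\mapsto(C_1Y,\ldots,C_mY).\]
\item $\LX$ is the Zariski closure of the image of
\[\PP^3\dashrightarrow(\PP^2)^m,\qquad Y\mapsto(C_1X\times C_1Y,\ldots,C_mX\times C_mY).\]
\end{enumerate}
\end{definition}

Distances are measured in an affine patch of each factor $\PP^2$. We use the patch $y_0\neq0$ with coordinates $(y_1/y_0,y_2/y_0)$, and this is no restriction. Indeed, any other patch, together with its coordinates, arises from this one by a substitution $y\mapsto G_iy$ with $G_i$ invertible. The substitution has the same effect as replacing $C_i$ by $G_iC_i$ for points, or by $G_i^{-T}C_i$ for lines. A result for generic cameras in our patch therefore holds in any fixed patches, and also in the generic patches used in \cite{RST}.

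\subsection{Parametrization of Anchored Multiview Varieties}

Let $n\in\{1,2\}$. For $i=1,\ldots,m$, let $a_i,b_i$ be two linearly independent linear forms on $\CC^{n+1}$, and put
\[
z_i=\frac{a_i}{b_i},\qquad H_i=\{b_i=0\}\subseteq\PP^n,\qquad U=\PP^n\setminus(H_1\cup\cdots\cup H_m).
\]
If $n=1$, then $z_i$ is an affine coordinate on $\PP^1\setminus H_i$. If $n=2$, let $q_i\in H_i$ be the point $a_i=b_i=0$. Then $z_i$ is a non-constant affine function on $\PP^2\setminus H_i\cong\CC^2$, and its level sets are the lines through $q_i$.

\begin{definition}
The functions $z_1,\ldots,z_m$ are in \textnormal{general position} if
\begin{enumerate}
\item for $n=1$: the points $H_i$ are distinct;
\item for $n=2$: $q_i\notin H_j$ whenever $i\ne j$, no three of the lines $H_i$ are concurrent, and the points $q_i$ do not all lie on one line.
\end{enumerate}
\end{definition}

To treat both varieties at once, we let $V\subseteq(\CC^2)^m$ be the affine part of $\ML$ when $n=1$, and of $\LX$ when $n=2$. In the second case we assume $m\ge3$. An \textit{immersion} is a regular map whose differential is injective everywhere.

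\begin{proposition}\label{prop:param}
For generic $\mathcal C$ there are $z_1,\ldots,z_m$ in general position, and $o_i,v_i\in\CC^2$ with $\langle v_i,v_i\rangle=1$, such that
\[
\varphi:U\to(\CC^2)^m,\qquad x\mapsto\big(o_1+z_1(x)v_1,\;\ldots,\;o_m+z_m(x)v_m\big)
\]
is an injective immersion whose image has closure $V$.
\end{proposition}

\subsection{The Euclidean Distance problem}

For an irreducible variety $W\subseteq\CC^N$, the degree $\EDD(W)$ is the number of critical points of
\[
\delta_w(y)=\langle y-w,y-w\rangle
\]
on the smooth locus $W_{\mathrm{reg}}$, for generic $w\in\CC^N$. The EDD of an anchored multiview variety is that of its affine part $V$. A critical point is \textit{nondegenerate} if the Hessian there is invertible. The parametrization removes the constraints from the problem.

\begin{proposition}\label{prop:reduce}
Let $\mathcal C$ and $z_i$ be as in Proposition~\ref{prop:param}. For generic $u\in\CC^m$, the function
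\begin{equation}\label{eq:f}
f=\sum_{i=1}^m(z_i-u_i)^2
\end{equation}
has exactly $\EDD(V)$ critical points on $U$, and all of them are nondegenerate.
\end{proposition}

Counting these points gives the theorem.

\begin{theorem}\label{thm:main}
The following hold for $m$ generic cameras.
\begin{enumerate}
\item $\EDD(\ML)=3m-2$.
\item $\EDD(\LX)=\frac92m^2-\frac{19}2m+3$, provided that $m\ge3$.
\end{enumerate}
\end{theorem}

\section{Conclusion and Future Work}\label{s:concl}

Both degrees can be computed directly from the critical equations of the reprojection error. The computation also makes the genericity assumption explicit. It is enough that the $z_i$ are in general position and that condition \eqref{eq:iso} below holds. Two questions remain.
\begin{itemize}
\item For a point moving freely in $\PP^3$, the extraneous solutions fill the lines where two denominators vanish. Is there an equally elementary proof of the cubic formula of \cite{MRW}?
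\item How does $\EDD(\LX)$ drop when three lines $H_i$ are concurrent, or when some $q_i$ lies on another line $H_j$?
\end{itemize}

\appendix
\section*{Appendix}

Appendix~\ref{s:prelim} states the textbook facts that we use and derives two standard lemmas from them. Appendix~\ref{s:param} proves Propositions~\ref{prop:param} and~\ref{prop:reduce}. Appendix~\ref{s:count} proves Theorem~\ref{thm:main}.

\section{Algebraic Geometry Preliminaries}\label{s:prelim}

\subsection{Generic data}

We use two facts about regular maps of irreducible complex varieties.
\begin{itemize}
\item \textit{Generic smoothness.} If both varieties are smooth, then the differential is surjective at every point of a generic fiber \cite[III, Corollary 10.7]{Hartshorne}.
\item \textit{Birationality.} An injective map with dense image restricts to an isomorphism between dense open subsets \cite[Proposition 7.16]{Harris}.
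\end{itemize}

\begin{lemma}\label{le:generic}
Let $S$ be a smooth irreducible variety, $\varphi:S\to\CC^N$ an injective immersion, and $W$ the closure of its image. For generic $w$, the function $\delta_w\circ\varphi$ has exactly $\EDD(W)$ critical points, and all of them are nondegenerate.
\end{lemma}

\begin{proof}
Let $E\subseteq S\times\CC^N$ consist of the pairs $(x,w)$ such that $x$ is critical for $\delta_w\circ\varphi$. In local coordinates on $S$ it is given by
\[
\langle\varphi(x)-w,\partial_j\varphi(x)\rangle=0,\qquad j=1,\ldots,\dim S.
\]
For each $x$ these are independent affine equations in $w$. So $E$ is a bundle over $S$ of affine spaces of dimension $N-\dim S$, and it is smooth and irreducible of dimension $N$. By generic smoothness, the differential of the projection $E\to\CC^N$ is bijective at all points $(x,w)$ over a generic $w$. Differentiating the equations in $x$ identifies its kernel with the kernel of the Hessian of $\delta_w\circ\varphi$ at $x$. Hence the critical points are nondegenerate, and in particular finite in number.

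The part of $E$ over a proper closed subset of $S$ has dimension less than $N$, so its projection misses a generic $w$. Thus any given dense open subset of $S$ contains all the critical points for generic $w$. The same argument applies to the inclusion $W_{\mathrm{reg}}\to\CC^N$ in place of $\varphi$. By birationality, $\varphi$ identifies a dense open subset of $S$ with one of $W_{\mathrm{reg}}$, so the two counts agree.
\end{proof}

\subsection{B\'ezout's theorem}

Let $\OO_p$ be the ring of germs of holomorphic functions at $p\in\PP^2$. We regard a homogeneous polynomial as a germ, defined up to a unit, by restricting it to an affine chart around $p$. The \textit{intersection multiplicity} of two germs is $I_p(F,G)=\dim_\CC\OO_p/(F,G)$. We use the following facts; see \cite[Sections 3.3 and 5.3]{Fulton} and \cite[Section I.3.2]{GLS}.
\begin{itemize}
\item $I_p(F,GG')=I_p(F,G)+I_p(F,G')$.
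\item If $G(p)=0$ and $dG(p)\ne0$, then $I_p(F,G)$ is the order of vanishing at $p$ of $F$ on the smooth curve $G=0$.
\item \textit{B\'ezout's theorem.} If two homogeneous polynomials $F,G$ of positive degree have finitely many common zeros in $\PP^2$, then $\sum_pI_p(F,G)=\deg F\cdot\deg G$.
\end{itemize}

\begin{lemma}[Darboux]\label{le:darboux}
Let $P_0,P_1,P_2$ be homogeneous of degree $d\geq1$, with finitely many common zeros in $\PP^2$, and suppose that
\begin{equation}\label{eq:euler}
x_0P_0+x_1P_1+x_2P_2=0.
\end{equation}
Then the numbers $\mu_p=\dim_\CC\OO_p/(P_0,P_1,P_2)$ satisfy $\sum_p\mu_p=d^2-(d-1)$.
\end{lemma}

\begin{proof}
For an invertible matrix $M$, replacing the vector $P(x)$ by $M^TP(Mx)$ preserves \eqref{eq:euler} and $\sum\mu_p$. So we may assume that the line $x_0=0$ contains no common zero of $P_0,P_1,P_2$. Off this line, \eqref{eq:euler} gives $\mu_p=I_p(P_1,P_2)$.

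On the line, \eqref{eq:euler} shows that $P_1$ and $P_2$ restrict to $x_2R$ and $-x_1R$, for some form $R(x_1,x_2)$ of degree $d-1$. We have $R\ne0$, since otherwise a zero of $P_0$ on the line would be a common zero of all three. So the common zeros of $P_1,P_2$ on the line are the roots of $R$. Let $p$ be one of them, say with $x_2\neq0$. Then $P_0$ is a unit in $\OO_p$, and by \eqref{eq:euler}
\[
(P_1,P_2)=(P_1,x_0P_0)=(R,x_0)\quad\text{in }\OO_p .
\]
Thus $I_p(P_1,P_2)$ is the multiplicity of $p$ as a root of $R$, and the line contributes $d-1$ in total. B\'ezout's theorem for $P_1,P_2$ gives $d^2=\sum\mu_p+(d-1)$.
\end{proof}

\section{Anchored Multiview Varieties}\label{s:param}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Choose coordinates on $\PP^3$ in which $L=\{(x_0:x_1:0:0)\}$, respectively $X=(0:0:0:1)$. For $x\in\CC^{n+1}$ put
\[
A_ix=C_i(x,0,0)\quad\text{if }n=1,\qquad\qquad A_ix=C_iX\times C_i(x,0)\quad\text{if }n=2.
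\]
The anchored multiview variety is the closure of the image of $x\mapsto(A_1x,\ldots,A_mx)$. The image of $A_i$ is the plane $\{y\in\CC^3:\langle\lambda,y\rangle=0\}$, where $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ is the image of $L$, respectively $X$, under $C_i$. For generic $C_i$ we have
\begin{equation}\label{eq:iso}
\lambda_1^2+\lambda_2^2\ne0 .
\end{equation}
The plane then has a basis $(1,o_i),(0,v_i)$ with $v_i=(-\lambda_2,\lambda_1)/\sqrt{\lambda_1^2+\lambda_2^2}$. Write
\[
A_ix=b_i(x)\,(1,o_i)+a_i(x)\,(0,v_i).
\]
The linear forms $a_i,b_i$ are independent because $A_i$ has rank $2$. For $x\in U$, the affine coordinates of $A_ix$ are $o_i+z_i(x)v_i$. Hence $V$ is the closure of $\varphi(U)$.

Since $b_i$ is the top row of $A_i$, and $q_i$ is its kernel when $n=2$, general position is a Zariski open condition on the cameras. We check that it can be met. Multiplying the block of the first $n+1$ columns of $C_i$ on the right by an invertible matrix $M_i$ replaces $A_i$ by $A_iM_i$. This preserves \eqref{eq:iso} and moves $H_i$ and $q_i$ by $M_i^{-1}$. So the points $H_i$, respectively the pairs $q_i\in H_i$, can be prescribed freely. For $n=1$ take distinct points. For $n=2$ take $m\ge3$ distinct points of a smooth conic, with their tangent lines.

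Finally, we show that $\varphi$ is an injective immersion. For $n=1$ this holds because $z_1$ is a coordinate. For $n=2$, let $x\in U$. As the $q_i$ are not all collinear, two of the lines joining them to $x$ are distinct, say those through $q_i$ and $q_j$. These are level sets of $z_i$ and $z_j$, and they meet transversally and only at $x$. So $z_i(x),z_j(x)$ determine $x$, and $dz_i,dz_j$ are independent at $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Given $w=(w_1,\ldots,w_m)\in(\CC^2)^m$, put $u_i=\langle v_i,w_i-o_i\rangle$. Then
\[
\delta_w\circ\varphi=\sum_{i=1}^m\big(z_i^2-2u_iz_i+\langle w_i-o_i,w_i-o_i\rangle\big)=f+\text{constant}.
\]
The affine map $w\mapsto u$ is surjective, so it sends dense open sets to dense open sets. Now apply Lemma~\ref{le:generic}.
\end{proof}

\section{Computation of Euclidean Distance Degrees}\label{s:count}

Let $z_1,\ldots,z_m$ be as in Proposition~\ref{prop:param}, and let $f$ be the function \eqref{eq:f} for generic $u$.

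We first prepare the case $n=2$. Put $B=b_1\cdots b_m$ and
\[
P_k=B^3\,\frac{\partial f}{\partial x_k},\qquad k=0,1,2.
\]
These are polynomials, because the derivatives of $(z_i-u_i)^2$ have denominator $b_i^3$. Since $f$ is homogeneous of degree $0$, they have degree $3m-1$, and \eqref{eq:euler} is Euler's identity. In a chart $x_k=1$, this identity makes $P_k$ a combination of the other two, which are $B^3$ times the partial derivatives of $f$ in that chart. By the chain rule, the numbers $\mu_p$ of Lemma~\ref{le:darboux} are therefore
\begin{equation}\label{eq:mu}
\mu_p=I_p(h^3f_s,\,h^3f_t).
\end{equation}
Here $s,t$ are any local coordinates at $p$, subscripts denote partial derivatives, and $h$ is any germ equal to $B$ up to a unit.

By general position, every point outside $U$ falls under exactly one case of the next lemma.

\begin{lemma}\label{le:local}
Let $n=2$.
\begin{enumerate}
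\item If $p$ lies on exactly one line $H_i$ and $p\ne q_i$, then $\mu_p=0$.
\item If $p$ is the intersection of two lines $H_i$ and $H_j$, then $\mu_p=9$.
\item If $p=q_i$, then $\mu_p=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the sum of the terms $(z_k-u_k)^2$ with $p\notin H_k$. It is holomorphic at $p$. Note that at a point of $H_i$ other than $q_i$, the function $1/(z_i-u_i)=b_i/(a_i-u_ib_i)$ equals $b_i$ up to a unit.

\textit{1.} Take $s=1/(z_i-u_i)$ as the first coordinate. Then $f=s^{-2}+g$ and $h=s$. The germ $h^3f_s=-2+s^3g_s$ is a unit, so $\mu_p=0$.

\textit{2.} The point $p$ differs from $q_i$ and $q_j$, so $s=1/(z_i-u_i)$ and $t=1/(z_j-u_j)$ are local coordinates. Then $f=s^{-2}+t^{-2}+g$ and $h=st$, and
\[
h^3f_s=t^3(-2+s^3g_s),\qquad h^3f_t=s^3(-2+t^3g_t).
\]
The factors in parentheses are units, so $\mu_p=I_p(t^3,s^3)=9$.

\textit{3.} Fix an affine chart around $q_i$. On it, $(b_i,a_i)$ are affine coordinates centered at $q_i$, and so are $s=b_i$ and $t=a_i-u_ib_i$. Then $f=t^2/s^2+g$ and $h=s$, and
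\[
h^3f_s=s^3g_s-2t^2,\qquad h^3f_t=s\,(2t+s^2g_t).
\]
We claim that $g_s(q_i)\ne0$. In the coordinates $(b_i,a_i)$ the vector $\partial/\partial s$ is $(1,u_i)$, so
\[
g_s(q_i)=2\sum_{j\ne i}\big(z_j(q_i)-u_j\big)\;dz_j|_{q_i}(1,u_i).
\]
This is a polynomial in $u$. For $j\neq i$, the coefficient of $u_j$ is a non-zero polynomial in $u_i$, because $dz_j$ vanishes nowhere on $\PP^2\setminus H_j$. As $u$ is generic, the claim follows.

We now restrict $s^3g_s-2t^2$ to the two factors of $h^3f_t$. On the line $s=0$ it vanishes to order $2$. The curve $2t+s^2g_t=0$ is smooth at $q_i$ with local parameter $s$, and $t=O(s^2)$ along it. There $s^3g_s-2t^2=g_s(q_i)s^3+O(s^4)$ vanishes to order $3$. Hence $\mu_p=2+3=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce} we have to count the critical points of $f$ on $U$, and they are nondegenerate.

\textit{1.} Use the coordinate $t=z_1$. Then $U=\CC\setminus\{t_2,\ldots,t_m\}$ with distinct $t_i$. For $i\ge2$ we have $z_i-u_i=\alpha_i+r_i/(t-t_i)$ with constants $\alpha_i$ and $r_i\ne0$. Thus
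\[
\tfrac12f'(t)=t-u_1-\sum_{i=2}^m\frac{r_i\alpha_i(t-t_i)+r_i^2}{(t-t_i)^3}.
\]
Multiplying by $\prod_{i\ge2}(t-t_i)^3$ gives a monic polynomial of degree $3(m-1)+1$. It does not vanish at any $t_i$, since $r_i\neq0$. Its roots are therefore exactly the critical points, and they are simple by nondegeneracy. There are $3m-2$ of them.

\textit{2.} On $U$ we may take $h=1$ in \eqref{eq:mu}. So the common zeros of $P_0,P_1,P_2$ in $U$ are the critical points of $f$, and each has $\mu_p=1$ by nondegeneracy. By Lemma~\ref{le:local}, the other common zeros are the $\binom m2$ points $H_i\cap H_j$ and the $m$ points $q_i$. There are finitely many in all, so Lemma~\ref{le:darboux} applies with $d=3m-1$ and gives
\[
\EDD(\LX)=(3m-1)^2-(3m-2)-9\binom m2-5m=\frac92m^2-\frac{19}2m+3.\qedhere
\]
\end{proof}

\begin{remark}
The same count gives the formula of Hrub\'y and Shehu \cite{HS} for points on a plane seen by $m\ge2$ generic cameras. Each camera restricts to an invertible $3\times3$ matrix with rows $b_i,a_i,a_i'$, so Lemma~\ref{le:generic} applies to $\varphi=(a_i/b_i,a_i'/b_i)_i$ on $U$. The error is
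\[
f=\sum_{i=1}^m Q_i/b_i^2,\qquad Q_i=(a_i-w_ib_i)^2+(a_i'-w_i'b_i)^2 .
\]
On $H_i$ we have $Q_i=a_i^2+a_i'^2$, which has two simple zeros, and generically they lie on no other line $H_j$. Away from these $2m$ points, cases 1 and 2 of Lemma~\ref{le:local} apply with $b_i/\sqrt{Q_i}$ in place of $1/(z_i-u_i)$. At each of the $2m$ points, $s=b_i$ and $t=Q_i$ are local coordinates in an affine chart, and $f=t/s^2+g$. So $\mu_p=I_p(-2t+s^3g_s,\,s+s^3g_t)=1$. The term $5m$ is thus replaced by $2m$, and the EDD is $\frac92m^2-\frac{13}2m+3$.
\end{remark}

\end{document}
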